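\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\omega{\cdot}t}
\newcommand{\mM}{\mathcal M}
\newcommand{\merg}{\mathfrak M_{\rm erg}(\Omega,\sigma)}

\begin{document}
\title[Pitchfork bifurcations and concave growth rates]{Generalized Pitchfork Bifurcations\\ in Nonautonomous Scalar Equations\\ with Concave Growth Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Due\~nas, N\'u\~nez and Obaya proved that the coercive family $x'=f(\wt,x)+\lb x$, with $f(\cdot,0)=0$, has three possible global bifurcation diagrams if the base flow is minimal and $f_x$ is strictly concave. We obtain the classification over every compact base flow, assuming only that $f$ is $C^1$ in $x$ and that $f/x$ is concave in $x$ on the supports of the invariant measures. This condition is also necessary for the classification to survive the addition of linear and quadratic terms. A min-max formula gives the first bifurcation point and decides which diagram occurs. Over a minimal base, the generalized pitchfork diagram splits into two according to the dynamics at that point. Both always occur, and one is generic. An example shows that the first bifurcation point can be strictly larger than the bifurcation points of all the ergodic measures.
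\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
In nonautonomous bifurcation theory, the role of the critical points is played by the minimal sets and the hyperbolic invariant graphs of a skewproduct flow, and some of the resulting patterns have no autonomous counterpart. This paper deals with the family
\begin{equation}\label{eq:main}
 x'=f(\wt,x)+\lb x\,,\qquad\w\in\W\,,
\end{equation}
where $(t,\w)\mapsto\wt$ is a continuous flow on a compact metric space $\W$, and $f$ is coercive and vanishes at $x=0$. A single equation $x'=f_0(t,x)+\lb x$, with $f_0$ and $(f_0)_x$ bounded and uniformly continuous for bounded $x$, is included by taking as $\W$ the hull of $f_0$. The hull is minimal only if $f_0$ is recurrent.

Let us recall what is known. The trivial solution is attractive for $\lb<\lb_-$ and repulsive for $\lb>\lb_+$, where $-\lb_+$ and $-\lb_-$ are its extreme Lyapunov exponents. Continuing \cite{dno1}, Due\~nas, N\'u\~nez and Obaya \cite[Theorem 3.1]{dno2} found all the bifurcation diagrams of \eqref{eq:main} under three further hypotheses: the base is minimal, $f$ is $C^2$ in $x$, and $f$ is strictly d-concave, which means that $f_x$ is concave in $x$, and strictly so in a measure-theoretic sense (see also \cite{thesis}). There is a first bifurcation point $\lb_0\le\lb_+$. If $\lb_0<\lb_-$, a saddle-node bifurcation is followed by a transcritical one; if $\lb_0=\lb_+$, there is a classical pitchfork; and if $\lb_-\le\lb_0<\lb_+$, there is a \emph{generalized pitchfork}. The theorem does not locate $\lb_0$, and in the third case it does not describe the dynamics at $\lb_0$. Apart from cubic equations whose linear coefficient has a bounded primitive, the criteria in \cite{dno2} for a given diagram are only sufficient. Later, the same authors \cite{dno3,dno4} dropped minimality in the study of saddle-node bifurcations, as those of $x'=f(\wt,x)+\lb$, and required concavity or d-concavity only in measure, always with a strictness condition. Diagrams for other cubic families with recurrent coefficients are found in \cite{efn}.

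Our first goal is to find the exact hypothesis behind the three diagrams. It is the concavity of the \emph{growth rate} $g=f/x$ on the supports of the invariant measures, which is strictly weaker than d-concavity. Under it, Theorem \ref{th:main} gives the classification for any compact base, for $f$ of class $C^1$, and with no strictness. It also gives a min-max formula for $\lb_0$, and hence a necessary and sufficient criterion for each diagram. Theorem \ref{th:minimal} adds the information on minimal sets and collisions over a minimal base. Together they contain \cite[Theorem 3.1]{dno2}, and they show that strictness matters only at $\lb=\lb_0$. Conversely, by Theorem \ref{th:necessary}, if $g$ is not concave then the classification fails for some $f+a_2(\w)x^2+a_1(\w)x$.

Our second goal is to understand the point $\lb_0$ of a generalized pitchfork. Either the new branch is pinched with the trivial solution at $\lb_0$, or it appears with a jump, from a nonhyperbolic minimal set away from $0$. Theorem \ref{th:generic} shows that both types occur for every minimal base, every linear part with $\lb_-<\lb_+$ and every prescribed $\lb_0\in[\lb_-,\lb_+)$, and that pinching is generic. So there are four diagrams. Since $\lb_\pm$ are extreme values over the ergodic measures, one could expect a similar formula for $\lb_0$. We prove it for three of the four diagrams, and Theorem \ref{th:example} disproves it for the fourth. In that example the exponents of the bifurcating branch stay away from zero down to $\lb_0$.

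Several ideas come from earlier work. The use of concavity to fix the sign of Lyapunov exponents goes back to Keller \cite{keller} and to Alonso and Obaya \cite{alob}, and divided differences are used for d-concave equations in \cite{tineo,dno1}. That concavity is needed only in measure is an idea of \cite{dno3}. Saddle-node bifurcations over general bases, and critical parameters attached to invariant measures, are studied by Anagnostopoulou and J\"ager \cite{anja}. Our formula for $\lb_0$ is of Collatz--Wielandt type; see \cite{ilyasov} for such formulas for saddle-nodes of stationary problems. The Bernoulli substitution $z=1/x$ explains the hypothesis, since it makes \eqref{eq:main} convex for $z>0$ and concave for $z<0$. But it sends the trivial solution to infinity, and we do not rely on the results for concave equations.

Section \ref{sec:2} contains the basic notions. Section \ref{sec:3} describes the diagrams, Section \ref{sec:4} proves that concavity is necessary, and Section \ref{sec:5} studies the first bifurcation point.

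\section{Preliminaries}\label{sec:2}
\subsection{The base flow}
Throughout, $\sigma(t,\w)=\wt$ is a continuous flow on a compact metric space $\W$. It is not minimal unless we say so. We write $\merg$ for the set of its ergodic probability measures, and $\W_c$ for the closure of the union of their supports. The set $\W_c$ is invariant. If the flow is minimal, every invariant measure has full support. A prime denotes the derivative along the orbits, and $C^1(\W)$ is the set of $b\in C(\W)$ such that $b'$ exists and is continuous. Averaging over short orbit segments shows that $C^1(\W)$ is dense in $C(\W)$.

The following facts are standard; for (ii), see \cite{stst}.

\begin{lemma}\label{lem:erg}
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item Let $\nu$ be an ergodic measure for a flow, $h\in L^1(\nu)$, and $\phi$ a measurable function which is $C^1$ and satisfies $\phi'\ge h$ along almost every orbit. Then $\int h\,d\nu\le0$.
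\item Let $B$ be a compact positively invariant set, and let $h\in C(B)$ have negative integral for every ergodic measure on $B$. Then there are $k,\theta>0$ with $\int_0^th(p{\cdot}s)\,ds\le k-\theta t$ for all $p\in B$ and $t\ge0$.
\item If $h\in C(\W)$ has negative integral for every $m\in\merg$, then $h<b'$ for some $b\in C^1(\W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Almost every orbit returns at arbitrarily large times to a set on which $\phi$ is bounded. Apply Birkhoff's theorem along these times.

(ii) Otherwise there are orbit segments, with lengths tending to $\infty$, on which the average of $h$ exceeds $-1/n$. They yield an invariant measure, and then an ergodic one, for which $h$ has nonnegative integral.

(iii) Let $b(\w)=-T^{-1}\int_0^T(T-s)h(\w{\cdot}s)\,ds$. Then $b'(\w)=h(\w)-T^{-1}\int_0^Th(\w{\cdot}s)\,ds$, and (ii) applies for large $T$.
\end{proof}

\subsection{Coercivity and concavity}
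We always assume that $f\in C^{0,1}(\W\times\R,\R)$, that is, $f$ and $f_x$ are jointly continuous, and that $f(\cdot,0)=0$. The class $C^{0,2}$ is defined in the same way. Then $f=xg$, where
\[
 g(\w,x)=\int_0^1f_x(\w,sx)\,ds\,,\qquad\text{and we set}\quad a(\w)=g(\w,0)=f_x(\w,0)\,.
\]
The map $g$ is continuous, it is $C^1$ in $x$ for $x\ne0$, and $xg_x=f_x-g$. We often omit $\w$, and we write $g[y,x]=(g(x)-g(y))/(x-y)$, with $g[x,x]=g_x(x)$. The conditions that we use are these.
\begin{itemize}[leftmargin=38pt]
\item[(Co)] $g(\w,x)\to-\infty$ as $|x|\to\infty$, uniformly on $\W$.
\item[(Co)$_2$] $g(\w,x)/|x|\to-\infty$ as $|x|\to\infty$, uniformly on $\W$.
\item[(C)] $g(\w,\cdot)$ is concave for every $\w\in\W_c$.
\item[(SC)] (C) holds and, for all $r>0$ and $m\in\merg$, the set of $\w$ for which $g(\w,\cdot)$ is strictly concave on $[-r,r]$ has positive $m$-measure.
\end{itemize}
By continuity, (C) means that $g(\w,\cdot)$ is concave almost everywhere for each ergodic measure. The integral formula for $g$ shows that d-concavity implies (C), and that the strict d-concavity assumed in \cite{dno2} implies (SC). The converses fail: $f=-x(x-1)^4$ satisfies (SC), but $f_{xxx}>0$ on $(3/5,1)$.

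\subsection{Equilibria and the global attractor}
Assume (Co). Let $u_\lb(t,\w,x)$ be the solution of \eqref{eq:main} with initial value $x$, and $\tau_\lb(t,\w,x)=(\wt,u_\lb(t,\w,x))$ the skewproduct flow. An \emph{equilibrium} is a bounded map $\xi\colon\W\to\R$ with invariant graph. A continuous equilibrium, or its graph, is a \emph{copy of the base}. One of them is $\mM_0=\W\times\{0\}$. A \emph{lower solution} is a bounded map $\psi$, $C^1$ along the orbits, with $\psi'\le f(\cdot,\psi)+\lb\psi$. We call it \emph{strict} if $\psi\in C^1(\W)$ and the inequality is strict everywhere. Solutions cross the graph of a strict lower solution only upwards. Upper solutions are defined by the reverse inequality.

The letter $R$ denotes any constant such that $g+\lb<0$ for $|x|\ge R$ and for all the parameters under consideration. The global attractor $\mathcal A_\lb$ consists of the points with $\alpha_\lb(\w)\le x\le\beta_\lb(\w)$, where $\alpha_\lb\le0\le\beta_\lb$ are equilibria,
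\begin{equation}\label{eq:beta}
 \beta_\lb(\w)=\lim_{T\to\infty}u_\lb(T,\w{\cdot}(-T),R)\,,
\end{equation}
and $\alpha_\lb$ is obtained in the same way from $-R$. The limit is nonincreasing. Hence $\beta_\lb(\w)$ is upper semicontinuous in $\w$, in $\lb$ and in the coefficients of the equation. By comparison, it is nondecreasing, and so right-continuous, in $\lb$, and every lower solution satisfies $\psi\le\beta_\lb$. The change $x\mapsto-x$ preserves our hypotheses and exchanges the roles of $\alpha_\lb$ and $\beta_\lb$.

We will use twice or more the following device. Let $\pi\colon K\to\W$ be an \emph{extension}, that is, a continuous onto map from another compact flow which commutes with the flows. Then \eqref{eq:main} lifts to the base $K$. Conditions (Co), (C) and (SC) are inherited, since ergodic measures project onto ergodic measures. By \eqref{eq:beta}, $\beta_\lb$ becomes $\beta_\lb\circ\pi$.

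Two families of equilibria \emph{collide} at a value of the parameter if their difference tends to $0$ on a residual invariant subset of $\W$. The next lemma is known (see \cite[Section 3]{anja}).

\begin{lemma}\label{lem:pinch}
Let the base be minimal, and let $\xi_1\le\xi_2$ be respectively lower and upper semicontinuous equilibria. If $\inf(\xi_2-\xi_1)=0$, then $\xi_1=\xi_2$ on a residual invariant set.
\end{lemma}
\begin{proof}
The set where they agree is an invariant $G_\delta$, so it is residual unless it is empty. If it is empty, one of the closed sets $\{\xi_2-\xi_1\ge1/n\}$ has interior points. Every orbit enters this set within a bounded time, and Gronwall's inequality gives $\inf(\xi_2-\xi_1)>0$.
\end{proof}

\subsection{Lyapunov exponents and hyperbolicity}
The \emph{exponent} of a $\tau_\lb$-ergodic measure $\nu$ is $\gamma(\nu)=\int(f_x+\lb)\,d\nu$. Such a measure is supported on $\mathcal A_\lb$. The exponents of a Borel equilibrium $\xi$ are those of the measures carried by its graph, namely $\int(f_x(\cdot,\xi)+\lb)\,dm$ for $m\in\merg$. A copy of the base is \emph{hyperbolic attractive} (resp.~\emph{repulsive}) if all its exponents are negative (resp.~positive). By Lemma \ref{lem:erg}(ii), this is uniform exponential stability at $+\infty$ (resp.~$-\infty$). A minimal set is \emph{nonhyperbolic} if its exponents are neither all negative nor all positive. Let
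\[
 \lb_-=-\max_{m\in\merg}\int a\,dm\,,\qquad\lb_+=-\min_{m\in\merg}\int a\,dm\,.
\]
Then $\mM_0$ is hyperbolic attractive exactly for $\lb<\lb_-$, and hyperbolic repulsive exactly for $\lb>\lb_+$. For connected $\W$, the interval $[-\lb_+,-\lb_-]$ is the Sacker--Sell spectrum of $a$.

\begin{lemma}\label{lem:barrier}
Let $\xi$ be an attractive (resp.~repulsive) hyperbolic copy of the base. There is a positive $\phi\in C^1(\W)$ such that, for all small $\delta>0$, $\xi-\delta\phi$ is a strict lower (resp.~upper) solution and $\xi+\delta\phi$ is a strict upper (resp.~lower) solution.
\end{lemma}
\begin{proof}
Let $h=f_x(\cdot,\xi)+\lb$. Take $b\in C^1(\W)$ with $h<b'$ (resp.~$h>b'$), and $\phi=e^b$. For $\psi=\xi\pm\delta\phi$ we have $\psi'-f(\cdot,\psi)-\lb\psi=\pm\delta\phi\,(b'-h+o(1))$, uniformly as $\delta\downarrow0$.
\end{proof}

\section{The global bifurcation diagrams}\label{sec:3}
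The diagram is determined by $\lb_\pm$ and the two numbers
\begin{equation}\label{eq:minmax}
 \lb^u=\inf_{\substack{\psi\in C^1(\W)\\ \psi>0}}\max_{\W}\Big(\frac{\psi'}{\psi}-g(\cdot,\psi)\Big)\,,\qquad
 \lb^l=\inf_{\substack{\psi\in C^1(\W)\\ \psi<0}}\max_{\W}\Big(\frac{\psi'}{\psi}-g(\cdot,\psi)\Big)\,.
\end{equation}
Note that $\lb>\lb^u$ if and only if $\tau_\lb$ has a positive strict lower solution. We set $\lb_0=\min(\lb^l,\lb^u)$.

\begin{theorem}\label{th:main}
Let $(\W,\sigma)$ be any compact flow, and let $f$ satisfy {\rm(Co)} and {\rm(C)}. Then $\lb^l$ and $\lb^u$ are finite, and $\max(\lb^l,\lb^u)=\lb_+$. The following statements hold, as do the symmetric ones for $x<0$, with $\lb^l$ and $\alpha_\lb$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item If $\lb<\lb^u$, then $\inf\beta_\lb=0$. If $\lb\le\lb^u$, there is no positive hyperbolic copy of the base.
\item If $\lb>\lb^u$, then $\beta_\lb$ is a positive attractive hyperbolic copy of the base, and its exponents are at most $\lb^u-\lb$. There is an upper semicontinuous equilibrium $\kappa_\lb$, with $0\le\kappa_\lb<\beta_\lb$, such that
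\begin{align*}
 \lim_{t\to\infty}\big(u_\lb(t,\w,x)-\beta_\lb(\wt)\big)&=0\quad\text{if }x>\kappa_\lb(\w)\,,\\
 \liminf_{t\to\infty}u_\lb(t,\w,x)&=0\quad\text{if }0<x<\kappa_\lb(\w)\,.
\end{align*}
For $m\in\merg$, $\kappa_\lb>0$ $m$-a.e.~if $\int(a+\lb)\,dm<0$, and $\kappa_\lb=0$ $m$-a.e.~otherwise.
\item If $\lb^u<\lb<\lb_-$, then $\kappa_\lb$ is a positive repulsive hyperbolic copy of the base, and the solutions between $0$ and $\kappa_\lb$ tend to $0$. If $\lb>\lb_+$, then $\kappa_\lb\equiv0$. There are no other positive hyperbolic copies of the base.
\end{enumerate}
In particular, suppose that $\lb_0=\lb^u$, as we may up to symmetry. There is no hyperbolic copy of the base different from $\mM_0$ for $\lb\le\lb_0$; there are exactly two, $\alpha_\lb<0<\beta_\lb$, for $\lb>\lb_+$; and one of the following cases holds.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item {\rm(Saddle-node and transcritical bifurcations).} $\lb_0<\lb_-$. The nonzero hyperbolic copies are $\kappa_\lb<\beta_\lb$ for $\lb\in(\lb_0,\lb_-)$, and only $\beta_\lb$ for $\lb\in[\lb_-,\lb_+]$.
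\item {\rm(Classical pitchfork bifurcation).} $\lb_0=\lb_+$.
\item {\rm(Generalized pitchfork bifurcation).} $\lb_-\le\lb_0<\lb_+$. The only nonzero hyperbolic copy for $\lb\in(\lb_0,\lb_+]$ is $\beta_\lb$.
\end{enumerate}
\end{theorem}

Over a general base, $\mathcal A_\lb$ may be nontrivial for $\lb<\min(\lb_0,\lb_-)$, because a closed invariant subset of $\W$ may bifurcate earlier. Over a minimal base more can be said.

\begin{theorem}\label{th:minimal}
In the situation of Theorem {\rm\ref{th:main}}, assume that the base is minimal and that $\lb_0=\lb^u$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item For $\lb\ne\lb_0$, the minimal sets are $\mM_0$ and the hyperbolic copies listed above. If $\lb<\min(\lb_0,\lb_-)$, then $\mathcal A_\lb=\mM_0$. In cases {\rm(i)} and {\rm(iii)}, $\alpha_\lb$ collides with $0$ as $\lb\downarrow\lb_+$. In case {\rm(i)}, $\kappa_\lb$ decreases strictly on $(\lb_0,\lb_-)$ and collides with $0$ as $\lb\uparrow\lb_-$.
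\item If {\rm(SC)} holds, there are two alternatives at $\lb_0$.
\begin{itemize}[leftmargin=*]
\item[-] \emph{Pinching:} $\mM_0$ is the only minimal set, and $\beta_\lb$ collides with $0$ as $\lb\downarrow\lb_0$.
\item[-] \emph{Jump:} $\inf\beta_{\lb_0}>0$, and there is exactly one more minimal set, which is positive and nonhyperbolic.
\end{itemize}
In case {\rm(i)} there is a jump, and $\kappa_\lb$ collides with $\beta_\lb$ as $\lb\downarrow\lb_0$. In case {\rm(ii)} there is pinching, and $\alpha_\lb$ also collides with $0$ as $\lb\downarrow\lb_0$.
\end{enumerate}
\end{theorem}

Concavity enters the proofs through two lemmas. The first one compares a solution with a lower solution on the same side of $0$.

\begin{lemma}\label{lem:key}
Assume {\rm(Co)} and {\rm(C)}. Let $\nu$ be a $\tau_\lb$-ergodic measure projecting onto $m$, with $x>0$ $\nu$-a.e.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
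\item $\gamma(\nu)=\int xg_x\,d\nu\le-\int(a+\lb)\,dm$, and the inequality is strict under {\rm(SC)}.
\item Let $\ep>0$, and let $\psi$ be a Borel lower solution for $\tau_{\lb-\ep}$ which is positive on an invariant set of full $m$-measure. Then either $x>\psi$ $\nu$-a.e.~and $\gamma(\nu)\le-\ep$, or $x<\psi$ $\nu$-a.e.~and $\gamma(\nu)>0$.
\item If {\rm(SC)} holds and $x>\xi$ $\nu$-a.e.~for a positive $\tau_\lb$-copy of the base $\xi$, then $\gamma(\nu)<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We only need to consider orbits over $\W_c$, along which $g$ is concave.

(i) Since $(\log x)'=g+\lb$, Lemma \ref{lem:erg}(i) applied to $\pm\log x$ gives $\int(g+\lb)\,d\nu=0$. As $f_x=g+xg_x$, the equality follows. For the inequality, integrate $g(0)\le g(x)-xg_x(x)$. Under (SC), this is strict on a set of positive measure.

(ii) The quotient $r=x/\psi$ satisfies
\begin{equation}\label{eq:ratio}
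 r'\ge r\,\big(g(x)-g(\psi)+\ep\big)\,.
\end{equation}
So $\{r\ge1\}$ is mapped into $\{r>1\}$ at any positive time. By invariance and ergodicity of $\nu$, either $r>1$ a.e.~or $r<1$ a.e. In the first case, we divide \eqref{eq:ratio} by $r-1$ and use $g[\psi,x]\ge g_x(x)$:
\[
 \big(\log(r-1)\big)'\ge x\,g[\psi,x]+\frac{\ep x}{x-\psi}\ge xg_x(x)+\ep\,.
\]
In the second case $g[\psi,x]\le g_x(x)$, and
\[
 \big(-\log(1-r)\big)'\ge-x\,g[\psi,x]+\frac{\ep x}{\psi-x}\ge-xg_x(x)+\frac{\ep x}{\sup\psi}\,.
\]
Lemma \ref{lem:erg}(i) and part (i) give the two conclusions.

(iii) Now $(\log(x/\xi-1))'=x\,g[\xi,x]$, which is bounded. Hence $\int x\,g[\xi,x]\,d\nu\le0$. In addition, $g_x(x)\le g[\xi,x]$, strictly on a set of positive measure.
\end{proof}

The second lemma links the two sides of $0$.

\begin{lemma}\label{lem:two}
Assume {\rm(Co)} and {\rm(C)}. If $\lb>\lb^u$ and $\alpha_\lb<0$ $m$-a.e.~for some $m\in\merg$, then $\int(a+\lb)\,dm>0$.
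\end{lemma}
\begin{proof}
Take $\ep>0$ and a positive $p\in C^1(\W)$ with $p'/p\le g(p)+\lb-\ep$. Let $q=-\alpha_\lb$, so that $q'/q=g(-q)+\lb$, and let $\theta=q/(p+q)$. Since $\theta p+(1-\theta)(-q)=0$, concavity yields, along almost every orbit,
\[
 a+\lb\ge\theta\,\frac{p'}p+(1-\theta)\,\frac{q'}q+\theta\ep=\Big(\log\frac{pq}{p+q}\Big)'+\theta\ep\,.
\]
By Lemma \ref{lem:erg}(i), $\int(a+\lb)\,dm\ge\ep\int\theta\,dm>0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:main}}]
Since $\psi'/\psi$ has zero mean, $\lb^u\ge-\max g$. If $\lb>\lb_+$, Lemma \ref{lem:barrier} applied to $\mM_0$ provides positive strict lower solutions $\delta\phi$. So $\lb^u\le\lb_+$, and the same bounds hold for $\lb^l$.

\emph{Step 1: the attractive copy.} Fix $\lb>\lb^u$ and $0<\ep<\lb-\lb^u$, and let $\psi$ be a positive strict lower solution for $\tau_{\lb-\ep}$. The band $B=\{\psi(\w)\le x\le R\}$ is compact and positively invariant, and contains the graph of $\beta_\lb$. By Lemma \ref{lem:key}(ii), every ergodic measure on $B$ has exponent at most $-\ep$. The fibers of $B$ are intervals, so Lemma \ref{lem:erg}(ii) and the mean value theorem give
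\begin{equation}\label{eq:contr}
 |u_\lb(t,\w,x_1)-u_\lb(t,\w,x_2)|\le R\,e^{k-\theta t}\qquad\text{for }(\w,x_i)\in B,\ t\ge0\,.
\end{equation}
Hence the limit \eqref{eq:beta} is uniform, and $\beta_\lb$ is continuous. It is the only equilibrium with graph in $B$, and it attracts all the solutions starting above $\psi$. Letting $\ep\uparrow\lb-\lb^u$ we get the bound on its exponents.

\emph{Step 2: its basin.} The set $\{0<x\le\psi(\w)\}$ is negatively invariant. So the continuous maps
\begin{equation}\label{eq:kappat}
 \kappa^t(\w)=u_\lb(-t,\wt,\psi(\wt))
\end{equation}
decrease as $t\to\infty$ to an upper semicontinuous equilibrium $\kappa_\lb$, with $0\le\kappa_\lb<\psi$. A solution eventually exceeds $\psi$ if and only if it starts at some $x>\kappa_\lb(\w)$. As $\min(\beta_\lb-\psi)>0$, these are exactly the solutions attracted by $\beta_\lb$. Thus $\kappa_\lb$ does not depend on $\psi$, and it lies below every positive strict lower solution for $\tau_\lb$. In particular, $\kappa_\lb\equiv0$ if $\lb>\lb_+$.

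Suppose that $0<x<\kappa_\lb(\w)$ and $\inf_{t\ge0}u_\lb(t,\w,x)>0$. The closure of
\[
 \{(\wt,y)\colon\,t\ge0,\ u_\lb(t,\w,x)\le y\le\kappa_\lb(\wt)\}
\]
is a compact positively invariant subset of $\{0<y\le\psi\}$. By Lemma \ref{lem:key}(ii), its exponents are positive. By Lemma \ref{lem:erg}(ii), $\kappa_\lb(\wt)-u_\lb(t,\w,x)$ grows exponentially, which is absurd.

Let $m\in\merg$. The set $\{\kappa_\lb>0\}$ is invariant. If it has full measure, the graph of $\kappa_\lb$ carries an ergodic measure over $m$ with positive exponent, and Lemma \ref{lem:key}(i) gives $\int(a+\lb)\,dm<0$. Conversely, assume that $\int(a+\lb)\,dm<-2\theta<0$. For $m$-a.e.~$\w$ there is $k\ge0$ with $\int_0^t(a(\w{\cdot}s)+\lb+\theta)\,ds\le k-\theta t$ for $t\ge0$. Take $\delta>0$ with $g\le a+\theta$ on $\W\times[0,\delta]$. If $0<x<\delta e^{-k}$, then $u_\lb(t,\w,x)\le xe^{k-\theta t}$, and so $\kappa_\lb(\w)>0$. This proves (b).

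\emph{Step 3: the other hyperbolic copies.} Let $\lb^u<\lb<\lb_-$. Lemma \ref{lem:barrier} provides strict upper solutions $\delta\phi<\psi$ for all small $\delta>0$. The band $\{\delta\phi\le x\le\psi\}$ is negatively invariant, and its exponents are positive. Reversing time in Step 1, we see that $\kappa^t$ converges uniformly and that $\kappa_\lb\ge\delta\phi$ is a repulsive hyperbolic copy. By (b), a solution between $0$ and $\kappa_\lb$ falls below each $\delta\phi$, and so it tends to $0$.

Now let $\xi$ be any positive hyperbolic copy, for any $\lb$. Lemma \ref{lem:barrier} gives a positive strict lower solution, so $\lb>\lb^u$. If $\xi$ is attractive, Step 1 with $\psi=\xi-\delta\phi$ shows that $\xi=\beta_\lb$. If it is repulsive, we use $\psi=\xi+\delta\phi$ in Step 2. Since $\xi$ never exceeds $\psi$, we get $\xi\le\kappa_\lb<\xi+\delta\phi$ for all small $\delta$. So $\kappa_\lb=\xi>0$, and (b) forces $\lb<\lb_-$. This proves (c) and the second assertion in (a).

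\emph{Step 4: the range $\lb<\lb^u$.} Assume that $\inf\beta_\mu>0$. The closure $K$ of the graph of $\beta_\mu$, with the flow $\tau_\mu$, is an extension $\pi\colon K\to\W$. Over $K$, the map $(\w,y)\mapsto y$ is a positive strict lower solution for every $\lb>\mu$. By Step 1, $\beta_\lb\circ\pi$ is continuous. Since $\pi$ is a quotient map, $\beta_\lb$ is continuous. Taking $\psi=\beta_\lb$ in \eqref{eq:minmax} we get $\lb^u\le\lb$, and hence $\lb^u\le\mu$. This proves (a) and the formula
\begin{equation}\label{eq:char}
 \lb^u=\inf\{\lb\colon\,\inf\beta_\lb>0\}\,.
\end{equation}
In particular, $\lb^u$ does not change when the base is replaced by an extension.

Finally, if $\lb>\max(\lb^l,\lb^u)$, then $\alpha_\lb<0$ everywhere, and Lemma \ref{lem:two} gives $\lb>\lb_+$. So $\max(\lb^l,\lb^u)=\lb_+$. The list of diagrams follows from this equality and (a)--(c).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:minimal}}]
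A minimal set other than $\mM_0$ lies on one side of $\mM_0$ and projects onto $\W$. So a positive one exists if and only if $\inf\beta_\lb>0$. Otherwise, $\beta_\lb$ vanishes on a residual invariant set, by Lemma \ref{lem:pinch}.

(a) There is no positive minimal set for $\lb<\lb^u$. Let $\mM$ be one for $\lb>\lb^u$. If it has a point above $\kappa_\lb$, it is the graph of $\beta_\lb$. It has no points below $\kappa_\lb$, since their orbits accumulate on $\mM_0$. In the remaining case it is the graph of $\kappa_\lb$, so $\kappa_\lb>0$ and $\lb<\lb_-$. Negative minimal sets are treated in the same way for $\lb\ne\lb^l=\lb_+$. If $\lb_+>\lb_0$, Lemma \ref{lem:two} shows that $\alpha_{\lb_+}=0$ a.e.~for a measure with $\int(a+\lb_+)\,dm=0$. So there is no negative minimal set at $\lb_+$, and right-continuity gives the collision of $\alpha_\lb$ with $0$.

Let $\lb<\min(\lb_0,\lb_-)$, and let $\delta\phi$ be the strict upper solutions of Step 3. The open set $\{\beta_\lb<\delta\phi\}$ is nonempty and positively invariant, so it is $\W$. Hence $\beta_\lb\equiv0$, and likewise $\alpha_\lb\equiv0$.

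In case (i), $\kappa_\lb$ is a strict lower solution for all larger values of the parameter if $\lb\in(\lb_0,\lb_-)$. By Step 2, it decreases strictly with $\lb$. Its limit as $\lb\uparrow\lb_-$ is a $\tau_{\lb_-}$-equilibrium which never exceeds these lower solutions, and so it is at most $\kappa_{\lb_-}$. The latter has zeros, by Theorem \ref{th:main}(b), and Lemma \ref{lem:pinch} gives the collision.

(b) Let $\lb=\lb_0$. A positive minimal set $\mM$ is nonhyperbolic. Otherwise $(\w,y)\mapsto y$ would be a positive hyperbolic copy over the extension $\mM\to\W$, contradicting Theorem \ref{th:main}(a).

Next, there is no compact set $K\subset\{(\w,x_1,x_2)\colon\,0<x_1<x_2\}$ which is invariant when both $x_1$ and $x_2$ follow \eqref{eq:main}. Indeed, over the extension $K\to\W$, the coordinates $x_1<x_2$ would be positive copies of the base, and $x_2$ would be hyperbolic by Lemma \ref{lem:key}(iii). Two distinct positive minimal sets are disjoint, so the orbit closure of a pair of their points in one fiber would be such a set $K$. Hence there is at most one positive minimal set.

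If $\lb_0<\lb_+$, there are no negative minimal sets at $\lb_0$, and the two alternatives follow. If $\lb_0=\lb_+$, Lemma \ref{lem:key}(i) shows that all the exponents of a positive minimal set would be negative. So there is none, and by symmetry there is no negative one.

In case (i), $\kappa_\lb$ increases as $\lb\downarrow\lb_0$ to a lower semicontinuous $\tau_{\lb_0}$-equilibrium $\kappa_*\le\beta_{\lb_0}$ with $\inf\kappa_*>0$. So there is a jump. If $\inf(\beta_{\lb_0}-\kappa_*)>0$, the closure of the graph of $(\kappa_*,\beta_{\lb_0})$ would be a set $K$ as above. Lemma \ref{lem:pinch} completes the proof.
\end{proof}

The bound on the exponents in Theorem \ref{th:main}(b) is attained by $f=-x|x|$. The growth rate $g=-\max(|x|-1,0)^2$, which gives a segment of critical points at $\lb_0=0$, shows that some strictness is needed in Theorem \ref{th:minimal}(b).

Formula \eqref{eq:minmax} also gives explicit criteria. Let $f=-a_3x^3+a_2x^2+a_1x$, with $a_3>0$. Integrating against a measure with $\int a_1\,dm=-\lb_+$, we get $\lb_0\ge\lb_+-\max(a_2^2/4a_3)$. So case (i) is excluded if $|a_2|\le2\sqrt{a_3(\lb_+-\lb_-)}$ on $\W$. The corresponding criterion in \cite[Subsection 4.2]{dno2} requires that $a_2$ preserve its sign, and allows at most half of this size.

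\section{Necessity of the concavity of the growth rate}\label{sec:4}
Adding to $f$ linear and quadratic terms does not affect (Co)$_2$, (C) or d-concavity. Among the hypotheses with this invariance, (C) is the weakest possible one.

\begin{theorem}\label{th:necessary}
Let $(\W,\sigma)$ be any compact flow, and let $f$ satisfy {\rm(Co)}$_2$. The following assertions are equivalent.
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item $f$ satisfies {\rm(C)}.
\item The conclusions of Theorem {\rm\ref{th:main}} hold for $\tilde f=f+a_2x^2+a_1x$, for all $a_1,a_2\in C(\W)$.
\end{enumerate}
If the base is minimal and $f\in C^{0,2}(\W\times\R,\R)$, they are also equivalent to:
\begin{enumerate}[label=\rm(\arabic*),leftmargin=*,start=3]
\item For every such $\tilde f$, there are at most three minimal sets for all the values of $\lb$ except at most one.
\end{enumerate}
\end{theorem}
\begin{proof}
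By Section \ref{sec:3}, (1) implies (2) and (3). Assume that (C) fails. We write $\tilde g=g+a_2x+a_1$, and a tilde marks the objects associated with $\tilde f$. The values of $\tilde g$ on two disjoint continuous graphs can be prescribed at will, by solving a linear system for $a_1$ and $a_2$.

We need a simple observation. Let $I$ be an interval with endpoints $y_0,y_1$, and let $E\in C(\W\times I)$ satisfy $E(\cdot,y_0)=0$ and $E(\w_0,y_1)>0$ for some $\w_0\in\W_c$. Then there are $m\in\merg$ and $\psi\in C^1(\W)$, with values in the interior of $I$, such that
\begin{equation}\label{eq:obs}
 \int E(\w,\psi(\w))\,dm>0\,.
\end{equation}
Indeed, the open set $V=\{E(\cdot,y_1)>0\}$ has positive measure for some ergodic $m$. The function equal to $y_1$ on $V$ and to $y_0$ elsewhere satisfies \eqref{eq:obs}, and we approximate it in $L^1(m)$.

\emph{Case 1: for some $\w_0\in\W_c$, $g(\w_0,\cdot)$ is not concave on one of the open half-lines.} By symmetry, let it be $(0,\infty)$. There are $0<q<p_0$ with $g_x(\w_0,q)<g_x(\w_0,p_0)$. Let $p>q$ be a maximum point of $g_x(\w_0,\cdot)$ on $[q,p_0]$, and
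\[
 D(\w,y)=g_x(\w,p)-g[y,p](\w)\,.
\]
Then $D(\cdot,p)=0$ and $D(\w_0,q)>0$. So there are $m$ and $\psi\in C^1(\W)$ with $q<\psi<p$ and $\int D(\cdot,\psi)\,dm>0$. Given $\eta>0$, we choose $a_1,a_2$ so that
\begin{equation}\label{eq:choice}
 \tilde g(\cdot,p)=0\,,\qquad\tilde g(\cdot,\psi)=\psi'/\psi+\eta\,.
\end{equation}
For $\lb=0$, the constant $p$ is an equilibrium and $\psi$ is a strict lower solution. In particular, $\tilde\lb^u<0$. Adding an affine function to $g$ does not change $D$, and so
\[
 \tilde g_x(\cdot,p)=D(\cdot,\psi)-\frac{\psi'/\psi+\eta}{p-\psi}\,.
\]
The term $\psi'/(\psi(p-\psi))$ is the derivative of a function in $C^1(\W)$. Hence the exponent of $p$ with respect to $m$ is
\begin{equation}\label{eq:exp}
 p\int\Big(D(\cdot,\psi)-\frac{\eta}{p-\psi}\Big)\,dm\,,
\end{equation}
which is positive for small $\eta$. Suppose that Theorem \ref{th:main}(b) holds for $\tilde f$ at $\lb=0$. The solutions above $\psi$ stay away from $0$, so $\tilde\kappa_0\le\psi<p$. Therefore $\tilde\beta_0(\wt)\to p$ for all $\w$, which implies that $\tilde\beta_0=p$ $m$-a.e. But the exponents of $\tilde\beta_0$ are negative. So (2) fails.

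\emph{Case 2: $g(\w,\cdot)$ is concave on both half-lines for all $\w\in\W_c$.} Then, for some $\w_0\in\W_c$, the one-sided derivatives at $0$, possibly infinite, satisfy $g_x(\w_0,0+)>g_x(\w_0,0-)$. So $E(\w,y)=g(\w,y)+g(\w,-y)-2g(\w,0)$ is positive at $(\w_0,q)$ for a small $q>0$, and \eqref{eq:obs} holds for some $m$ and some positive $\psi$. We choose $a_1,a_2$ with $\tilde g(\cdot,\pm\psi)=\psi'/\psi$. Then $\tilde\lb^u\le0$ and $\tilde\lb^l\le0$. On the other hand, $\tilde a=\psi'/\psi-E(\cdot,\psi)/2$ has negative $m$-integral, so $\tilde\lb_+>0$. Again (2) fails.

Finally, let the base be minimal and $f\in C^{0,2}$. Then $g_x$ is continuous on $\W\times\R$, and $g_{xx}$ is continuous for $x\ne0$. So $g_{xx}(\w_0,p)>0$ for some $\w_0$ and $p\ne0$, say $p>0$. Let $\chi_0=\max(g_{xx}(\cdot,p),0)$. The integral $\int\chi_0\,g_{xx}(\cdot,p)\,dm=\int\chi_0^2\,dm$ is positive for every invariant probability measure. By weak$^*$ compactness, it is bounded away from $0$, and the same holds with $\chi_0$ replaced by a close positive $\chi\in C^1(\W)$. For $\psi=p-\ep\chi$ we have $D(\cdot,\psi)=\ep\chi\,g_{xx}(\cdot,p)/2+o(\ep)$ uniformly. We fix a small $\ep$, then a small $\eta$, and define $\tilde f$ by \eqref{eq:choice}. Now \eqref{eq:exp} is positive for all $m$, so $p$ is hyperbolic repulsive for $\lb=0$. By Lemma \ref{lem:barrier}, the maps
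\[
 \psi<p-\delta\phi<p+\delta\phi<R
\]
are alternately strict lower and strict upper solutions, and they remain so for small $|\lb|$. Each of the three bands that they bound is positively or negatively invariant, and contains a minimal set in its interior. With $\mM_0$, this gives four minimal sets for all small $|\lb|$, and (3) fails.
\end{proof}

\section{The first bifurcation point}\label{sec:5}
In this section the base is minimal. Theorem \ref{th:minimal} leaves two alternatives at the point $\lb_0$ of a generalized pitchfork. To compare them, we let the quadratic term vary.

\subsection{Pinching and jump}
Let $f$ satisfy (Co)$_2$ and (SC). For $c\in C(\W)$, consider
\begin{equation}\label{eq:c}
 x'=f(\wt,x)+c(\wt)\,x^2+\lb x\,.
\end{equation}
The numbers $\lb_\pm$ do not depend on $c$. We write $\Lambda(c)$ and $\beta_{\lb,c}$ for the corresponding $\lb^u$ and $\beta_\lb$. The map $\Lambda$ is nonincreasing. It is also continuous. Indeed, for $c$ in a bounded set and $\lb\le\lb_++1$, the lower solutions are bounded above by a common $R$, so \eqref{eq:minmax} gives $|\Lambda(c)-\Lambda(\tilde c)|\le R\,\|c-\tilde c\|$.

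For $\ell\in[\lb_-,\lb_+)$, the closed set $\Sigma_\ell=\{c\in C(\W)\colon\,\Lambda(c)=\ell\}$ consists of coefficients which give a generalized pitchfork with $\lb_0=\lb^u=\ell$. In the d-concave case, it is proved in \cite[Section 6]{dno2} that it is nonempty.

\begin{theorem}\label{th:generic}
Let the base be minimal, let $f$ satisfy {\rm(Co)}$_2$ and {\rm(SC)}, and assume that $\lb_-\le\ell<\lb_+$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item There is a constant $p>0$ such that $c=-(g(\cdot,p)+\ell)/p$ belongs to $\Sigma_\ell$ and gives a jump.
\item The coefficients which give pinching form a dense $G_\delta$ subset of $\Sigma_\ell$. They also form a dense $G_\delta$ subset of the union of these sets for $\ell\in[\lb_-,\lb_+)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For this $c$ and $\lb=\ell$, the constant $p$ is an equilibrium, so $\Lambda(c)\le\ell$. Its largest exponent is
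\[
 \Gamma(p)=\max_{m\in\merg}\int\big(p\,g_x(\cdot,p)-g(\cdot,p)-\ell\big)\,dm\,.
\]
The function $\Gamma$ is continuous and tends to $\lb_+-\ell>0$ as $p\downarrow0$. The concavity inequality $g(1)\le g(p)+(1-p)g_x(p)$ can be written as
\[
 (1-1/p)\big(p\,g_x(p)-g(p)\big)\le g(p)/p-g(1)\,,
\]
so $\Gamma(p)\to-\infty$ as $p\to\infty$, by (Co)$_2$. We choose $p$ with $\Gamma(p)=0$. If $\Lambda(c)<\ell$, Lemma \ref{lem:key}(ii) would exclude a zero exponent. So $\Lambda(c)=\ell$, and $\beta_{\ell,c}\ge p$.

(ii) The coefficients giving a jump are those in one of the sets
\[
 J_n=\{c\colon\,\beta_{\Lambda(c),c}\ge1/n\}\,.
\]
These are closed, since $\Lambda$ is continuous and $\beta_{\lb,c}(\w)$ is upper semicontinuous in $(\lb,c)$. By Baire's theorem in each $\Sigma_\ell$, it suffices to approximate any $c\in\Sigma_\ell\cap J_n$ by elements of $\Sigma_\ell\setminus J_n$. We fix $\ep>0$. We take $R$ valid for $\lb=\ell$ and all $\tilde c$ with $\|\tilde c-c\|\le3\ep$, and a bound $M$ for $|g+\tilde cx+\ell|$ on $\W\times[0,R]$ for these $\tilde c$.

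The map $\beta_{\ell,c}$ is a lower solution for the coefficient $c+\ep$ and the parameter $\ell-\ep/n$. So $\Lambda(c+\ep)<\ell$, by \eqref{eq:char}. By the same argument, $\inf\beta_{\ell,c-\ep}>0$ would imply $\Lambda(c)<\ell$. Hence $\beta_{\ell,c-\ep}$ vanishes on a residual set.

Let $\psi$ be a positive strict lower solution for $c+\ep$ and $\ell$, and let $\kappa^t\downarrow\kappa$ be the corresponding maps \eqref{eq:kappat}. Since $\ell\ge\lb_-$, Theorem \ref{th:main}(b) and Lemma \ref{lem:pinch} show that $\kappa$ vanishes on a residual invariant set. We take $\w_0$ with $\kappa(\w_0)=\beta_{\ell,c-\ep}(\w_0)=0$. By \eqref{eq:beta}, there is $T>0$ such that the solution for $c-\ep$ starting at $(\w_0{\cdot}(-T),R)$ is smaller than $1/n$ at time $T$.

Let $S=\w_0{\cdot}[-T,0]$ and $\rho=e^{-M(T+1)}\min\psi$. By Dini's theorem, there is $L>0$ with $\kappa^L<\rho$ on $S{\cdot}(T+1)$. The orbit of $\w_0$ is not periodic, because the base is minimal and not uniquely ergodic. So $S$ has a closed neighborhood $V$ such that
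\[
 \kappa^L<\rho\ \text{ on }V{\cdot}(T+1)\,,\qquad V\cap\big(V{\cdot}[T+1,T+1+L]\big)=\emptyset\,.
\]
Take a continuous $\chi\colon\W\to[0,1]$, supported in $V$ and equal to $1$ on $S$, and set $\hat c=c+\ep-2\ep\chi$. Since $\hat c=c-\ep$ on $S$, we have $\beta_{\ell,\hat c}(\w_0)<1/n$.

Consider a solution for $\hat c$ and $\ell$ which starts at $x=R$. It remains above $\psi$ until the base orbit meets $V$, say at time $t_1$. At time $t_1+T+1$ it is at least $\rho$. During the next $L$ units of time it solves the equation for $c+\ep$, so it is again above $\psi$ at time $t_1+T+1+L$. Repeating the argument, we see that it never falls below $e^{-M(T+1+L)}\min\psi$. Therefore $\inf\beta_{\ell,\hat c}>0$, and $\Lambda(\hat c)\le\ell$.

Since $\hat c-2\ep\le c$, we also have $\Lambda(\hat c-2\ep)\ge\ell$. So $\hat c-s\in\Sigma_\ell$ for some $s\in[0,2\ep]$. This coefficient is within $3\ep$ of $c$, and it is not in $J_n$, because $\beta_{\ell,\hat c-s}\le\beta_{\ell,\hat c}$.
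\end{proof}

In particular, both types occur for cubic equations $x'=-a_3x^3+a_2x^2+(a_1+\lb)x$, for any given $a_3>0$ and any given $a_1$ with $\lb_-<\lb_+$.

\subsection{Ergodic measures and the first bifurcation point}
Each $m\in\merg$ has its own bifurcation point,
\[
 \lb^u_m=\inf\{\lb\colon\,\beta_\lb>0\ m\text{-a.e.}\}\le\lb^u\,.
\]
It is natural to ask whether $\lb^u=\sup_m\lb^u_m$. This is so in cases (i) and (ii) of Theorem \ref{th:main}, and in case (iii) with a jump.

\begin{proposition}\label{prop:sup}
Let the base be minimal, let $f$ satisfy {\rm(Co)} and {\rm(SC)}, and assume that $\lb_0=\lb^u$. If there is a jump, then $\lb_0=\max_m\lb^u_m$. If $\lb_0=\lb_+$, then $\lb_0=\max_m\min(\lb^l_m,\lb^u_m)$ or $\lb_-<\lb_+$, where $\lb^l_m$ is defined from $\alpha_\lb$; in any case, if $\lb_0\le\lb_-$, then $\lb^u_m=\lb_0$ for all $m$.
\end{proposition}
\begin{proof}
If $\lb_0\le\lb_-$, then $\mathcal A_\lb=\mM_0$ for $\lb<\lb_0$, so $\lb^u_m=\lb_0$ and $\lb^l_m\ge\lb_0$ for all $m$. This gives the last two assertions.

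If there is a jump, the positive minimal set $\mM$ at $\lb_0$ carries an ergodic measure $\nu$ with $\gamma(\nu)\ge0$. Let $m$ be its projection, and suppose that $\lb^u_m<\lb<\lb_0$. Lemma \ref{lem:key}(ii), with $\psi=\beta_\lb$, gives $x<\beta_\lb$ $\nu$-a.e. So the closed set $\{\beta_\lb\ge\min_{\mM}x\}$ has full measure, and hence it is $\W$. This contradicts $\lb<\lb^u$.
\end{proof}

For the classical pitchfork with $\lb_-<\lb_+$, Proposition \ref{prop:sup} says nothing, and the assertion made before it must be understood in the following form, which takes both sides of $0$ into account:
\begin{equation}\label{eq:both}
 \lb_+=\max_m\,\max(\lb^l_m,\lb^u_m)\,.
\end{equation}
To prove \eqref{eq:both}, take $m$ with $\int(a+\lb_+)\,dm=0$ and $\lb>\max(\lb^l_m,\lb^u_m)$. The computation in Lemma \ref{lem:two}, with $p=\beta_\lb$ and $\ep=0$, gives $\int(a+\lb)\,dm\ge0$, that is, $\lb\ge\lb_+$. The reverse inequality is clear. So the ergodic measures do determine $\lb_0$ in the three diagrams mentioned: by Proposition \ref{prop:sup} when there is a jump, and by \eqref{eq:both} when $\lb_0=\lb_+$.

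In the fourth diagram, $\lb_0$ can be larger than every $\lb^u_m$. The base of our example is built by concatenating blocks, in the spirit of the classical minimal flows with several ergodic measures \cite{oxtoby}.

\begin{theorem}\label{th:example}
There are a minimal flow, $a_1\in C(\W)$ and a constant $a_2>0$ such that
\[
 x'=-x^3+a_2x^2+(a_1(\wt)+\lb)\,x
\]
has a generalized pitchfork bifurcation at $\lb_0=\lb^u=1/2$, while $\lb^u_m\le0$ for every $m\in\merg$. For all $\lb\ge\lb_0$, the exponents of $\beta_\lb$ are at most $-1/2$. There is pinching for every quadratic coefficient in a neighborhood of $a_2$ in $C(\W)$, so jumps need not be dense in Theorem {\rm\ref{th:generic}}.
\end{theorem}
\begin{proof}
\emph{The base.} We define words in the letters $\mathsf a,\mathsf b,\mathsf c$, writing $|V|$ for the length of $V$. Let $A_0=\mathsf a$, $B_0=\mathsf b$, and
\[
 P_n=\mathsf c\,A_n\,B_n^{\,j_n}\,,\qquad B_{n+1}=P_n\,B_n^{\,l_n}\,,\qquad A_{n+1}=A_n^{\,k_n}\,B_{n+1}\,,
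\]
where $j_n=8|A_n|+9$, $l_n=2^n|P_n|$ and $k_n=5|B_{n+1}|+n+1$. Let $X$ be the set of two-sided sequences all of whose finite subwords occur in some $A_n$. Each $A_n$, and hence each $\mathsf cA_n$, occurs in $X$. By induction, for $N\ge n$, the words $A_N$ and $B_N$ are concatenations of the words $A_n$, $B_n$ and $\mathsf cA_n$, and $A_N$ begins with $A_n$. Since $A_{n+1}$ and $B_{n+1}$ contain $A_n$, this word occurs with bounded gaps. So the shift on $X$ is minimal.

Let $\W$ be its suspension with roof $1$. Its points are the pairs $(z,s)\in X\times[0,1)$, and each letter is read in one unit of time. We set $h(z,s)=6s(1-s)\,w(z_0)$, where $w(\mathsf a)=0$, $w(\mathsf b)=5$ and $w(\mathsf c)=-4$. Then $h\in C(\W)$, and its integral along a letter is the value of $w$. We first consider
\[
 g(\w,x)=h(\w)-(x-2)^2\,.
\]
We may take $R=5$ for $\lb\le1$.

\emph{For $\lb=1$, $\inf\beta_1=0$.} We have $(\log x)'\le h+1$, so the letter $\mathsf c$ takes $[0,5]$ into $[0,5e^{-3}]\subset[0,1/4]$. For $0<x\le1/2$, we have $(\log x)'\le h-1$. Give weight $5$ to $\mathsf b$ and weight $-1$ to $\mathsf a$ and $\mathsf c$. If all the prefixes of a word have nonpositive total weight, then a solution starting in $(0,1/4]$ remains there along the word, and $\log x$ increases at most by the weight of the word. By induction and the choice of $k_n$, the word $A_n$ has this property, and its weight is at most $-\max(n,1)$. Hence $\beta_1\le e^{-n}/4$ at the end of any occurrence of $\mathsf cA_n$. So $\lb^u\ge1$.

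\emph{For $\lb=0$, $\beta_0>0$ almost everywhere for all $m$.} Let $Y=\min(\log(x/2),0)$. For $0<x\le2$ we have $(\log x)'\ge h-4$, so each letter lowers $Y$ by at most $8$. Call a word \emph{safe} if it maps $\{x\ge2\}$ into itself, and \emph{restoring} if it takes any value $Y$ to at least $\min(Y+1,0)$. Restoring words are safe. Along $\mathsf a$ and $\mathsf b$ we have $h\ge0$, so no solution crosses $x=2$ downwards. It follows that $\mathsf a$ is safe and $\mathsf b$ is restoring. By induction and the choice of $j_n$, all the words $P_n$ and $B_n$ are restoring, and all the words $A_n$ are safe.

Let $p_N(\delta)$ be the larger, for the two words $A_N$ and $B_N$, of the proportions of time that the solution starting at $x=2$ spends below $\delta$ along the word. In $B_{N+1}$, the block $P_N$ takes a proportion at most $2^{-N}$, and each of the following blocks $B_N$ is entered with $x\ge2$. In $A_{N+1}$, the blocks $A_N$ and $B_{N+1}$ are entered with $x\ge2$. Therefore $p_{N+1}(\delta)\le p_N(\delta)+2^{-N}$. Given $n$, we choose $\delta_n>0$ with $p_n(\delta_n)=0$. Then $p_N(\delta_n)\le2^{1-n}$ for all $N\ge n$.

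Let $\beta^T(\w)=u_0(T,\w{\cdot}(-T),5)$. Along a block $A_N$ or $B_N$, and after its first $T$ units of time, $\beta^T$ is at least the solution which enters the block at $x=2$. Up to two pieces of bounded length, any orbit segment consists of such blocks and of isolated letters $\mathsf c$. Since $|A_N|\ge|B_N|$, Birkhoff's theorem gives
\[
 m(\{\beta^T<\delta_n\})\le2^{1-n}+(T+1)/|B_N|
\]
for all $m\in\merg$. Letting $N\to\infty$, and then $T\to\infty$, we get $m(\{\beta_0<\delta_n\})\le2^{1-n}$. So $\beta_0>0$ $m$-a.e.

\emph{Conclusion.} We have $\lb_+\ge\lb^u\ge1$. The first argument for $\beta_\lb\equiv0$ in the proof of Theorem \ref{th:minimal}(a) applies whenever $\lb<\min(\lb^u,\lb_-)$, so $\beta_0\not\equiv0$ forces $\lb_-\le0$. Now we add to $f$ the term $cx^2$, with a constant $c\ge0$. This increases $\beta_0$ and does not change $\lb_\pm$. The function $\Lambda(c)$ is continuous, and the choice $\psi=1$ in \eqref{eq:minmax} shows that it tends to $-\infty$ as $c\to\infty$. We take $c$ with $\Lambda(c)=1/2\in(\lb_-,\lb_+)$. Then $a_1=h-4$ and $a_2=4+c$ give case (iii), with $\lb^u_m\le0$ for all $m$.

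For $\lb>0$, Lemma \ref{lem:key}(ii) with $\psi=\beta_0\le\beta_\lb$ and $\ep=\lb$ shows that the exponents of $\beta_\lb$ are at most $-\lb$. Finally, let $\tilde a_2\in C(\W)$ be close to $a_2$. Then $\beta_0$ is a lower solution for $\tilde a_2$ and $\lb=\|\tilde a_2-a_2\|\sup\beta_0$, while $\lb^u$ stays close to $1/2$. So $\sup_m\lb^u_m<\lb^u$ still holds, and Proposition \ref{prop:sup} excludes a jump.
\end{proof}

\begin{thebibliography}{99}
\bibitem{alob} A.~I. Alonso, R. Obaya, The structure of the bounded trajectories set of a scalar convex differential equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{133} (2003), 237--263.
\bibitem{anja} V. Anagnostopoulou, T. J\"ager, Nonautonomous saddle-node bifurcations: random and deterministic forcing, \emph{J. Differential Equations} \textbf{253} (2012), 379--399.
\bibitem{thesis} J. Due\~nas, \emph{D-concave nonautonomous differential equations and applications to critical transitions}, Ph.D. thesis, Universidad de Valladolid, 2024.
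\bibitem{dno1} J. Due\~nas, C. N\'u\~nez, R. Obaya, Bifurcation theory of attractors and minimal sets in d-concave nonautonomous scalar ordinary differential equations, \emph{J. Differential Equations} \textbf{361} (2023), 138--182.
\bibitem{dno2} J. Due\~nas, C. N\'u\~nez, R. Obaya, Generalized pitchfork bifurcations in d-concave nonautonomous scalar ordinary differential equations, \emph{J. Dynam. Differential Equations} (2023). Numbering refers to the arXiv version of June 2022.
\bibitem{dno3} J. Due\~nas, C. N\'u\~nez, R. Obaya, Critical transitions for asymptotically concave or d-concave nonautonomous differential equations with applications in ecology, \emph{J. Nonlinear Sci.} \textbf{34} (2024), 105.
\bibitem{dno4} J. Due\~nas, C. N\'u\~nez, R. Obaya, Saddle-node bifurcations for concave in measure and d-concave in measure skewproduct flows with applications to population dynamics and circuits, arXiv:2407.15515.
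\bibitem{efn} C. Elia, R. Fabbri, C. N\'u\~nez, Global bifurcation diagrams for coercive third-degree polynomial ordinary differential equations with recurrent nonautonomous coefficients, \emph{J. Differential Equations} \textbf{435} (2025), 113315.
\bibitem{ilyasov} Y. Il'yasov, On a generalized Collatz--Wielandt formula and finding saddle-node bifurcations, arXiv:2003.12556.
\bibitem{keller} G. Keller, A note on strange nonchaotic attractors, \emph{Fund. Math.} \textbf{151} (1996), 139--148.
\bibitem{oxtoby} J.~C. Oxtoby, Ergodic sets, \emph{Bull. Amer. Math. Soc.} \textbf{58} (1952), 116--136.
\bibitem{stst} R. Sturman, J. Stark, Semi-uniform ergodic theorems and applications to forced systems, \emph{Nonlinearity} \textbf{13} (2000), 113--143.
\bibitem{tineo} A. Tineo, First-order ordinary differential equations with several bounded separate solutions, \emph{J. Math. Anal. Appl.} \textbf{225} (1998), 359--372.
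\end{thebibliography}
\end{document}
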